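\documentclass{amsart}
\usepackage{amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
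\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Subalgebras of indefinite Kac--Moody algebras]{A Galois correspondence and maximal subalgebras for indefinite Kac--Moody algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Galois correspondence for symmetrizable Kac--Moody algebras of indefinite type: the subalgebras containing the fixed points of a finite group of inner automorphisms are exactly the fixed-point algebras of its subgroups. This follows from a duality of Schur--Weyl type, which also holds for compact semisimple groups and for suitable tori. We deduce a Borel--de Siebenthal theorem, which in the hyperbolic case lists all maximal subalgebras defined by closed sets of roots.

We also show that these are far from being all maximal regular subalgebras. No proper regular Kac--Moody subalgebra of finite rank containing the Cartan subalgebra is maximal, and each lies in continuum many pairwise non-conjugate maximal subalgebras.
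\end{abstract}

\maketitle

\section{Introduction}

This paper develops the theory of maximal regular subalgebras for Kac--Moody algebras of indefinite type.

Let $\fg$ be a Kac--Moody algebra with Cartan subalgebra $\fh$, root system $\Delta$ and root lattice $Q$. A subalgebra is {\it regular} if it is normalized by $\fh$. The basic examples are the sums $\fg_S$ of $\fh$ and the root spaces indexed by a closed set $S\subset\Delta$. In finite type, Borel and de Siebenthal~\cite{BS} and Dynkin~\cite{Dyn} found the maximal regular subalgebras, and the semisimple regular subalgebras are obtained by iterating their construction. Felikson, Retakh and Tumarkin~\cite{FRT} took up this program in affine type and related maximal root subsystems to sublattices of $Q$. Their work was continued in~\cite{RV,HKV}.

In indefinite type, the known results mostly concern subalgebras generated by real root vectors. These are again Kac--Moody algebras and correspond to $\pi$-systems~\cite{Na,FN,HKV}, and inclusions between hyperbolic algebras have been studied in detail~\cite{Tu,FT,RRV}. Recently Douglas~\cite{Do} proved that every closed subset of $\Delta$ is the intersection of $\Delta$ with a submonoid of $Q$. These results do not determine which subalgebras are maximal. The difficulty is that imaginary root spaces have large dimension, and a subalgebra may contain only a part of each of them.

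From now on, $\fg$ is complex, indecomposable, symmetrizable and of indefinite type. Our main results are the following.

\smallskip
{\it Galois correspondence} (Theorems~\ref{duality}, \ref{finite} and~\ref{lattice}). If $K$ is a finite subgroup of a Levi subgroup of finite type, then $H\mapsto\fg^H$ is a bijection between subgroups of $K$ and subalgebras containing $\fg^K$. Up to conjugacy, this covers all finite subgroups of the Kac--Moody group, see~\cite[\S3]{KW}. Similarly, if a subgroup $L\subset Q$ meets the interior of the imaginary cone, then subalgebras containing $\fg_L$ correspond to submonoids of $Q/L$. Both statements come from a duality: every irreducible representation of the group occurs in $\fg$, and the multiplicity spaces of the nontrivial ones are irreducible and pairwise non-isomorphic over the fixed-point algebra. After the Lie algebra of the group is removed, the duality holds for compact semisimple groups too. It thus applies to level decompositions such as that of $E_{10}$ under $\mathfrak{sl}_{10}$.

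\smallskip
{\it Borel--de Siebenthal theorem} (Theorems~\ref{closed} and~\ref{hyperbolic}). The subalgebra $\fg_S$ is maximal among all subalgebras if and only if $S$ is a maximal closed set. Such sets are cut out by sublattices of prime index or by half-spaces. In contrast with finite and affine type, every sublattice of prime index occurs. So does every half-space, rational or not, whose boundary meets the interior of the imaginary cone. For hyperbolic algebras we give the complete list.

\smallskip
{\it Subalgebras of finite rank} (Theorem~\ref{wild}). A proper subalgebra generated by $\fh$ and finitely many pairs of opposite real root spaces is never maximal. It lies in continuum many pairwise non-conjugate maximal subalgebras, none of which is of the form $\fg_S$. In particular, the correspondence between maximal real closed subroot systems and maximal symmetric regular subalgebras, which was found in untwisted affine type and suggested in general in~\cite{HKV}, fails for $E_{10}$.

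\smallskip
Our main tool is the positivity of the contravariant Hermitian form. It gives a short proof of the theorem of Marquis~\cite{Ma} that root vectors whose distinct roots pair negatively never commute, and we strengthen this theorem to linear independence of whole families of brackets. The second tool is the denominator formula, viewed as an analytic function. The form of the Galois correspondence is modelled on the quantum Galois theory of Dong and Mason~\cite{DM} for vertex operator algebras. Theorem~\ref{wild} is an analogue of the theorem of Margulis and Soifer~\cite{MS} on maximal subgroups of linear groups.

We do not treat outer automorphisms, and we do not classify the maximal subalgebras produced by Theorem~\ref{wild}.

Section~\ref{s-prelim} fixes notation and collects basic facts. The technical statements about brackets are in Section~\ref{s-brackets}, and the Galois correspondence is derived from them in Section~\ref{s-galois}. We apply it to closed sets of roots in Section~\ref{s-closed}. Section~\ref{s-rank} deals with subalgebras of finite rank.

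\section{Regular subalgebras and the imaginary cone}
\label{s-prelim}

Our reference for Kac--Moody algebras is~\cite{Kac}. We write $\fg=\fn^-\oplus\fh\oplus\fn^+$, denote the simple roots by $\alpha_i$, $i\in I$, and the Chevalley generators by $e_i,f_i$. For $J\subset I$, the symbols $\Delta_J$, $Q_J$, $W_J$ refer to the subdiagram $J$. The invariant form $(\,\cdot\,|\,\cdot\,)$ is normalized to be integral on $Q$, with $(\alpha_i|\alpha_i)>0$, and $\beta^\sharp\in\fh$ is the element corresponding to $\beta\in\fh^*$.

For $S\subset Q$ put $\fg_S=\fh\oplus\bigoplus_{\beta\in S\cap\Delta}\fg_\beta$. A set $S\subset\Delta$ is {\it closed} if $(S+S)\cap\Delta\subset S$. Every subalgebra $\ft\supset\fh$ is graded by $Q$, and we call $\beta\in\Delta$ a {\it root of} $\ft$ if $\ft_\beta\ne0$. A {\it maximal} subalgebra is one that is maximal among all proper subalgebras of $\fg$.

Let $x\mapsto x^*$ be the antilinear anti-involution with $e_i^*=f_i$ that fixes the real form of $\fh$. A subalgebra is {\it self-adjoint} if it is stable under $*$. The Hermitian form $\la x,y\ra=(x|y^*)$ is positive definite on $\fn^+\oplus\fn^-$ by~\cite[Theorem~11.7]{Kac}. The adjoint of $\ad x$ is $\ad x^*$, and $[x,y^*]=\la x,y\ra\beta^\sharp$ for $x,y\in\fg_\beta$. Expanding $\la y,[x^*,[x',y']]\ra$ by the Jacobi identity, we get
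\begin{equation}\label{jacobi}
\la[x,y],[x',y']\ra=\la[x'^*,y],[x^*,y']\ra-\la[[x,x'^*],y],y'\ra .
\end{equation}

\begin{lemma}[{\cite[Theorem~A]{Ma}}]\label{nonzero}
Let $\beta\ne\gamma$ be roots with $(\beta|\gamma)<0$. Then $[x,y]\ne0$ for all nonzero $x\in\fg_\beta$ and $y\in\fg_\gamma$.
\end{lemma}

\begin{proof}
By~\eqref{jacobi}, $\la[x,y],[x,y]\ra=\|[x^*,y]\|^2-(\beta|\gamma)\|x\|^2\|y\|^2>0$.
\end{proof}

Since $\fg$ is indefinite, there is $\zeta\in Q$ with positive coordinates such that $(\zeta|\alpha_i)<0$ for all $i$, and no root is orthogonal to all of $Q$ \cite[Theorem~4.3]{Kac}. Let $\cC\subset Q\otimes\RR$ be the interior of the convex cone spanned by the positive imaginary roots. It is nonempty and $W$-invariant. Recall that $(\beta|\gamma)\le0$ for any two positive imaginary roots.

We call $\alpha\in Q$ an {\it axis} if its coordinates are positive, $(\alpha|\alpha_i)\le0$ for all $i$, and the set $J(\alpha)=\{i\mid(\alpha|\alpha_i)=0\}$ is of finite type. An axis is an imaginary root of negative norm. The algebra $\bigoplus_{n>0}\fg_{n\alpha}$ is then free~\cite[Corollary~9.12]{Kac}. It is not one-dimensional, so it has exponential growth.

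\begin{lemma}\label{axis}
(1) Every $\alpha\in\cC\cap Q$ is $W$-conjugate to an axis, and $(\alpha|\beta)<0$ for all $\beta\in\cC$.

(2) Every subset $J\subset I$ of finite type equals $J(\alpha)$ for some axis $\alpha$.
\end{lemma}

\begin{proof}
(1) For a positive imaginary root $\gamma$, the functional $(\gamma|\,\cdot\,)$ is nonzero and nonpositive on $\cC$, hence negative on $\cC$. Take $\alpha$ of minimal height in its orbit. It has positive coordinates and $(\alpha|\alpha_i)\le0$, so it is an imaginary root. No imaginary root is orthogonal to it, so $J(\alpha)$ is of finite type.

(2) Take $\alpha=\sum_{w\in W_J}w\zeta$.
\end{proof}

We shall also need the following form of the results of Borcherds~\cite{Bo}; compare~\cite{Na}.

\begin{lemma}\label{borcherds}
Let $x_1,\dots,x_r$ be unit vectors in positive root spaces $\fg_{\beta_1},\dots,\fg_{\beta_r}$ such that $[x_p,x_q^*]=0$ for $p\neq q$, and let $\fa$ be the subalgebra they generate. Then $\fa^*\oplus\fh\oplus\fa$ is a subalgebra, and $\fa$ is isomorphic to the positive part of the generalized Kac--Moody algebra with matrix $B=((\beta_p|\beta_q))$, the $x_p$ being its Chevalley generators.
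\end{lemma}

\begin{proof}
The first claim follows from the commutation relations. By~\eqref{jacobi}, we have $(\beta_p|\beta_q)=-\|[x_p,x_q]\|^2\le0$ for $p\ne q$. If $(\beta_p|\beta_p)>0$, then $\beta_p$ is real and $2(\beta_p|\beta_q)/(\beta_p|\beta_p)\in\ZZ$. So $B$ defines a generalized Kac--Moody algebra. Its positive part is the quotient of a free Lie algebra on $r$ generators by the radical of the contravariant form determined by $B$. The elements $x_p,x_p^*,\beta_p^\sharp$ satisfy the Chevalley relations for $B$, so this form is the pull-back of $\la\,\cdot\,,\cdot\,\ra$ from $\fa$. The latter is positive definite, and therefore the radical is the kernel of the map onto $\fa$.
\end{proof}

\section{Invariant vectors and brackets}
\label{s-brackets}

Fix an axis $\alpha$, and put $J=J(\alpha)$ and $a=-(\alpha|\alpha)>0$. The eigenspaces of $d=-\alpha^\sharp$ define a grading $\fg=\bigoplus_{k\in\ZZ}\fg(k)$. Its components are finite-dimensional because $J$ is of finite type. Let $\fg_\pm=\bigoplus_{\pm k>0}\fg(k)$. The algebra $\fl=\fg(0)=\fg_{\Delta_J}$ is reductive, and we put $\fl'=[\fl,\fl]$.

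The automorphisms $\exp(\sqrt{-1}\ad x)$ with $x=x^*\in\fl$ generate a compact connected Lie group $K_J$ with maximal torus $T=\Hom(Q,U(1))$. It preserves the grading and the forms, and commutes with $*$. Its characters are the extensions $\chi_\beta$ of those $\beta\in Q$ that are orthogonal to $Q_J$. We put $K_\alpha=\ker\chi_\alpha$.

Let $\Omega=\sum z_p\otimes z^p$, where $\{z_p\}$ and $\{z^p\}$ are dual bases of $\fl$. This is a self-adjoint operator on each $\fg(k)\otimes\fg(l)$. For a tensor $t$, we denote by $[t]$ its image under the bracket.

\begin{lemma}\label{omega}
Let $k,l>0$.

(1) If $X\subset\fg(k)$ and $Y\subset\fg(l)$ are subspaces with $[X^*,Y]=0$, then $\|[t]\|^2=-\la\Omega t,t\ra$ for all $t\in X\otimes Y$.

(2) If $t\in\fg(k)\otimes\fg(k)$ is skew-symmetric, then $\|[t]\|^2=-2\la\Omega t,t\ra$.
\end{lemma}

\begin{proof}
For $x,x'\in\fg(k)$ we have $[x,x'^*]=\sum\la[z_p,x],x'\ra z^p$. Thus the last inner product in~\eqref{jacobi} equals $\la\Omega(x\otimes y),x'\otimes y'\ra$, which gives (1). If also $y,y'\in\fg(k)$, then
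$$
\la[x'^*,y],[x^*,y']\ra=\la[[y,x'^*],x],y'\ra=\la\Omega(y\otimes x),x'\otimes y'\ra,
$$
which gives (2).
\end{proof}

For $n>0$, let $\fg[n]$ be the sum of the root spaces $\fg_\beta$ with $\beta\in n\alpha+Q_J$, and let $E_n$ be the space of $\fl'$-invariants in $\fg[n]$. Then $E_n\subset\fg_{n\alpha}$, and $K_J$ acts on $E_n$ by $\chi_\alpha^n$. In particular, $K_\alpha$ fixes $E_n$ pointwise. By Lemma~\ref{nonzero},
\begin{equation}\label{inj}
\text{$\ad u$ is injective on $\fg(k)$ whenever $0\ne u\in E_n$ and $0<k\ne na$.}
\end{equation}

\begin{lemma}\label{many}
The dimensions of the spaces $E_n$ are unbounded.
\end{lemma}

\begin{proof}
If $\fl'$ acts trivially on every $\fg[n]$, then $E_n=\fg_{n\alpha}$ and we are done. Otherwise choose a nontrivial irreducible $\fl'$-submodule $X_0\subset\fg[n_0]$. For an irreducible $\fl'$-module $X$, let $c(X)\ge0$ be the value of the Casimir operator of $\fl'$.

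\smallskip
\noindent
{\bf Claim.} For some $n$ there is a nontrivial irreducible $X\subset\fg[n]$ with $c(X)<n^2a$.

Suppose that a nontrivial irreducible $X_r\subset\fg[n_r]$ has been constructed. On $X_r\otimes X_r$ we have $\Omega=-n_r^2a+\Omega'$, where $\Omega'$ is the analogous operator for $\fl'$. On an irreducible component $Y$, the operator $\Omega'$ is the scalar $\frac12c(Y)-c(X_r)$. Its trace on $\Lambda^2X_r$ is $-\frac12c(X_r)\dim X_r<0$, so it is negative on some component $Y\subset\Lambda^2X_r$. By Lemma~\ref{omega}(2), the bracket maps $Y$ isomorphically onto a submodule $X_{r+1}\subset\fg[2n_r]$, and $c(X_{r+1})<2c(X_r)$.

If this process never gives a trivial module, then $c(X_r)\le2^rc(X_0)$ and $n_r=2^rn_0$, so we take $X=X_r$ with $r$ large. If some $X_{r+1}=\CC u$ is trivial, then $(\ad u)^NX_0\cong X_0$ for all $N$ by~\eqref{inj}, and we take this module with $N$ large. The claim is proved.

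\smallskip
Let $x$ be a lowest weight vector of $X$, of weight $\lambda=n\alpha+\lambda'$. Then $(\lambda|\lambda)=-n^2a+(\lambda'|\lambda')\le-n^2a+c(X)<0$. After normalization, $x$ and the $e_i$ with $i\in J$ satisfy the assumptions of Lemma~\ref{borcherds}, and the resulting algebra has one imaginary simple root. Jurisich~\cite[Theorem~5.1]{Ju} proved that if no two distinct imaginary simple roots are orthogonal, then the modules generated by the imaginary simple root vectors under the real ones freely generate a free Lie algebra. Hence $X$ generates a copy of the free Lie algebra on $X$.

By Klyachko's theorem~\cite{Kl}, for $N>6$ the component of degree $N$ of this free Lie algebra contains every irreducible $GL(X)$-submodule of $X^{\otimes N}$ other than $S^NX$ and $\Lambda^NX$. In particular it contains all large powers of the determinant, and these are $\fl'$-invariant. Two such invariants of different degrees generate a free Lie algebra of rank two by the Shirshov--Witt theorem. It lies in $\bigoplus E_n$, and the lemma follows.
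\end{proof}

The next lemma is the key step.

\begin{lemma}\label{key}
Let $X\subset\fg(k)$ and $Y\subset\fg(l)$ be subspaces, where $k,l>0$. Then there exist $n$ and $u,v\in E_n$ such that the map
$$
X\otimes Y\to\fg,\qquad x\otimes y\mapsto[[u,x],[v,y]],
$$
is injective.
\end{lemma}

\begin{proof}
Choose $n$ so that $na>k+l$, all eigenvalues of $\Omega$ on $\fg(k)\otimes\fg(l)$ are less than $n^2a$, and
$$
\dim E_n>\dim X\cdot\dim Y\cdot\dim\fg(l-k).
$$
Take any nonzero $u\in E_n$. The equations $[[u,x]^*,[v,y]]=0$, for $x$ and $y$ in bases of $X$ and $Y$, are linear in $v$ and take values in $\fg(l-k)$. So they have a nonzero solution $v\in E_n$.

By~\eqref{inj}, the map $\ad u\otimes\ad v$ is injective on $\fg(k)\otimes\fg(l)$. It commutes with $\fl'$ and shifts the weights of both factors by $n\alpha$. It therefore intertwines $\Omega-n^2a-n(k+l)$ with $\Omega$, and $\Omega$ is negative definite on its image. Now apply Lemma~\ref{omega}(1) to $[u,X]$ and $[v,Y]$.
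\end{proof}

\begin{prop}\label{all}
Every irreducible representation of a closed subgroup of $K_\alpha$ occurs both in $\fg_+$ and in $\fg_-$.
\end{prop}

\begin{proof}
It suffices to treat $K_\alpha$ itself and, in view of $*$, only $\fg_+$. Let $\Sigma$ be the class of finite-dimensional representations all of whose irreducible constituents occur in $\fg_+$. The map of Lemma~\ref{key} is $K_\alpha$-equivariant, so $\Sigma$ is closed under tensor products.

The spaces $\fg_\pm$ generate a noncentral ideal, which contains $[\fg,\fg]$. Also $K_J$ fixes the center of $\fl$ pointwise. Hence $K_J$ acts faithfully on $\fg_+$, and so on some $V=\fg(1)\oplus\dots\oplus\fg(k)$. Write $\det V=\chi_\beta$. For large $N$, the vector $N\alpha-\beta$ is an axis with the same set $J$. By Lemma~\ref{many} for this axis, some positive power of $\chi_{N\alpha-\beta}$ occurs in $\fg_+$. Its restriction to $K_\alpha$ is a negative power of $\det V$. Thus $(\det V)^{-1}\in\Sigma$, and then $V^*\cong\Lambda^{\dim V-1}V\otimes(\det V)^{-1}\in\Sigma$. Every irreducible representation of $K_\alpha$ occurs in a tensor product of copies of $V$ and $V^*$.
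\end{proof}

\section{Subalgebras containing a fixed-point algebra}
\label{s-galois}

We call a group $K$ {\it admissible} if it is a closed subgroup of $K_\alpha$ for some axis $\alpha$.

\begin{example}\label{admissible}
(1) Let $J$ be of finite type and let $K\subset K_J$ be finite, or compact connected semisimple. Take an axis with $J(\alpha)=J$. The character $\chi_\alpha$ has finite order on $K$, so $K\subset K_{N\alpha}$ for some $N$, and $K$ is admissible. A finite subgroup of the complex Levi subgroup is conjugate into its maximal compact subgroup $K_J$.

(2) If a subgroup $L\subset Q$ contains an axis, then the annihilator $K$ of $L$ in $T$ is admissible. Here $\fg^K=\fg_L$, and the character group of $K$ is $Q/L$.
\end{example}

Fix an admissible group $K\subset K_\alpha$, and put $\fs=\fg^K$. This subalgebra is self-adjoint, contains $d$ and all $E_n$, and the invariant form is nondegenerate on it. Let $\fk$ be the set of $x\in\fl$ such that $\ad x$ lies in the complexified Lie algebra of $K$. Then $[\fk,\fs]=0$, and $\fk\subset\fs$ in the cases where $K$ is finite or $K\subset T$.

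The nontrivial $K$-isotypic components of $\fg$ lie in $\fg_-\oplus\fl'\oplus\fg_+$, where the Hermitian form is positive definite. Hence $\fg=(\fs+\fk)\oplus\fm$, where $\fm$ is the orthogonal complement of $\fs+\fk$, and the form is positive definite on $\fm$. As a module over $K$ and $\fs$,
$$
\fm=\bigoplus_{V\ne1}V\otimes M_V,\qquad M_V=\Hom_K(V,\fm),
$$
where $V$ runs over the nontrivial irreducible representations of $K$.

\begin{lemma}\label{commutant}
If $x\in\fl$ commutes with $\fs\cap\fg_+$ and $\fs\cap\fg_-$, then $x\in\fk$.
\end{lemma}

\begin{proof}
The element $x^*$ has the same property, so we may assume $x=x^*$. Let $K'$ be the pointwise stabilizer of $\fs\cap\fg_+$ in $K_\alpha$. The one-parameter group generated by $\sqrt{-1}\ad x$ fixes some $E_n\neq0$, so it lies in $K_\alpha$, and hence in $K'$. The groups $K\subset K'$ have the same invariants in $\fg_+$. By Proposition~\ref{all}, they have the same invariants in every representation of $K'$. The Peter--Weyl theorem gives $K'=K$.
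\end{proof}

\begin{theorem}\label{duality}
Let $K$ be admissible. Then the $\fg^K$-modules $M_V$, where $V\ne1$, are nonzero, irreducible and pairwise non-isomorphic.
\end{theorem}

\begin{proof}
Each $M_V$ is graded by $d$, with finite-dimensional components. By Proposition~\ref{all}, it has nonzero components of positive and of negative degree. Choose an orthonormal basis $\{v_i\}$ of $V$, and for $p,q\in M_V$ put
$$
\la p,q\ra=\sum_i\la p(v_i),q(v_i)\ra,\qquad w(p,q)=\sum_i[p(v_i),q(v_i)^*].
$$
The element $w(p,q)$ is $K$-invariant, so it lies in $\fs$. It is therefore determined by the formula
\begin{equation}\label{moment}
(z\,|\,w(p,q))=\la z\cdot p,q\ra\qquad(z\in\fs).
\end{equation}
Note also that for $u,v\in\fs$,
\begin{equation}\label{shift}
\sum_i[[u,p(v_i)],[v,q(v_i)^*]]=-w(u\cdot p,\,v^*\cdot q).
\end{equation}

Submodules of $M_V$ are graded, and their orthogonal complements are submodules. Suppose that $M_V=M\oplus M'$ is an orthogonal sum of nonzero submodules. Then $w(M,M')=0$ by~\eqref{moment}. If $0\ne p\in M$ had positive degree and $0\neq q\in M'$ had negative degree, then Lemma~\ref{key} for $X=p(V)$ and $Y=q(V)^*$ would make the terms on the left of~\eqref{shift} linearly independent, although their sum is zero. So there is no such pair, and the same holds with $M$ and $M'$ interchanged.

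We may assume that $M$ has a nonzero component of positive degree. Then $M'$ has none of negative degree, so $M$ contains the whole negative part of $M_V$. This part is nonzero, so $M'$ has no component of positive degree either. Thus $M'$ is concentrated in degree zero, and is killed by $\fs\cap\fg_\pm$. By Lemma~\ref{commutant}, its elements take values in $\fk\cap\fm=0$. This contradiction shows that $M_V$ is irreducible. Its endomorphisms preserve the finite-dimensional graded components, so they are scalars.

Now let $f\colon M_V\to M_{V'}$ be an isomorphism, where $V\not\cong V'$. By Schur's lemma we can rescale $f$ to an isometry. Then $w(p,q)=w(fp,fq)$ for all $p,q$, by~\eqref{moment}. Take $p\ne0$ of positive degree and $q\ne0$ of negative degree, and apply Lemma~\ref{key} to
$$
X=p(V)\oplus(fp)(V'),\qquad Y=q(V)^*\oplus(fq)(V')^*.
$$
By~\eqref{shift}, the equality $w(u\cdot p,v^*\cdot q)=w(u\cdot fp,v^*\cdot fq)$ is a nontrivial linear relation among brackets that are linearly independent. This is again a contradiction.
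\end{proof}

\begin{example}
Let $\fg$ be of type $E_{10}$ and let $J$ be the subdiagram $A_9$. The decomposition of $\fg$ under $\mathfrak{sl}_{10}$ has been computed at low levels~\cite{NF}. Theorem~\ref{duality} describes all levels together. The singlets form a subalgebra $\fs$, and
$$
\fg=\mathfrak{sl}_{10}\oplus\fs\oplus\bigoplus_{V\ne1}V\otimes M_V .
$$
Every nontrivial irreducible finite-dimensional $\mathfrak{sl}_{10}$-module $V$ occurs, and each $M_V$ is a single irreducible $\fs$-module that includes both positive and negative levels.
\end{example}

Suppose now that $K$ is finite or $K\subset T$, so that $\fg=\fs\oplus\fm$. By Theorem~\ref{duality}, every subalgebra $\ft\supset\fs$ has the form
\begin{equation}\label{shape}
\ft=\fs\oplus\bigoplus_{V\ne1}\ft_V\otimes M_V
\end{equation}
for some subspaces $\ft_V\subset V$. For an arbitrary finite-dimensional $K$-module $U$, put
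$$
\ft_U=\{u\in U\mid p(u)\in\ft\ \text{ for all }p\in\Hom_K(U,\fg)\}.
$$
This agrees with~\eqref{shape}, is additive in $U$, and is respected by homomorphisms of $K$-modules. Decomposing $U$ into isotypic components, we see that $\ft_U=p^{-1}(\ft)$ for any single injective $p\in\Hom_K(U,\fg)$.

Let $V$ and $V'$ be irreducible. By Proposition~\ref{all} and Lemma~\ref{key}, there are equivariant embeddings of $V$ and $V'$ in $\fg$ for which the bracket $V\otimes V'\to\fg$ is injective. Since $\ft$ is a subalgebra, it follows that $\ft_V\otimes\ft_{V'}\subset\ft_{V\otimes V'}$. By additivity,
\begin{equation}\label{tensor}
\ft_U\otimes\ft_{U'}\subset\ft_{U\otimes U'}\qquad\text{for all }U,U'.
\end{equation}

\begin{theorem}\label{finite}
Let $J$ be of finite type and let $K\subset K_J$ be a finite group. Then $H\mapsto\fg^H$ is a bijection from the subgroups of $K$ to the subalgebras of $\fg$ containing $\fg^K$. In particular, $\fg^K$ is a maximal subalgebra if and only if $K$ has prime order.
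\end{theorem}

\begin{proof}
Let $U$ be the algebra of functions on $K$, with $K$ acting by left translations, and let $\ft\supset\fg^K$ be a subalgebra. The unit, the multiplication and the right translations are homomorphisms of $K$-modules. So by~\eqref{tensor}, $\ft_U$ is a unital subalgebra of $U$ stable under right translations. It consists of the functions constant on the blocks of a right-invariant partition of $K$, that is, $\ft_U=U^H$ for a subgroup $H$. Every irreducible $V$ is a summand of $U$, so $\ft_V=V^H$ and $\ft=\fg^H$. Finally, $\fg^H$ determines all the spaces $V^H$ by Proposition~\ref{all}, and these determine $H$.
\end{proof}

\begin{theorem}\label{lattice}
Let $L$ be a subgroup of $Q$ that meets $\cC$. Then $M\mapsto\fg_M$ is a bijection from the submonoids $M\subset Q$ containing $L$ to the subalgebras of $\fg$ containing $\fg_L$.
\end{theorem}

\begin{proof}
By Lemma~\ref{axis}, we may assume that $L$ contains an axis. Let $K$ be as in Example~\ref{admissible}(2). By Proposition~\ref{all}, every coset of $L$ contains a root, so $\fg_M$ determines $M$. By~\eqref{shape}, a subalgebra containing $\fg_L$ equals $\fg_M$ for a union $M$ of cosets that includes $L$. By~\eqref{tensor}, $M$ is closed under addition.
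\end{proof}

The group $L$ may have rank one. Thus a subalgebra that contains $\fh$ and the root spaces along one rational line through $\cC$ contains every root space that it meets.

\section{Maximal closed sets of roots}
\label{s-closed}

For $0\ne\varphi\in\Hom(Q,\RR)$, put $\Delta_\varphi=\{\beta\in\Delta\mid\varphi(\beta)\ge0\}$ and $\fp_\varphi=\fg_{\Delta_\varphi}$. Let $\cX\subset\Hom(Q,\RR)$ be the Tits cone. It is convex and consists of the functionals that are negative on only finitely many positive roots~\cite[Proposition~3.12]{Kac}. It contains $-(\eta|\,\cdot\,)$ for every positive imaginary root $\eta$. The $\fp_\varphi$ with $\varphi\in\cX$ are the $W$-conjugates of the proper standard parabolic subalgebras. Recall that the standard parabolic subalgebras are the only subalgebras containing $\fh\oplus\fn^+$.

For a proper subalgebra $\ft\supset\fh$, let $N(\ft)$ be the set of roots $\gamma$ with $\fg_{-\gamma}\not\subset\ft$. This nonempty set is the set of weights of the annihilator of $\ft$ under the invariant form, and the annihilator is a $\ft$-module. If $\ft\supset\fp_\varphi$, then $\varphi>0$ on $N(\ft)$.

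\begin{lemma}\label{positive}
Suppose that a functional $\psi$ is nonnegative on $N(\ft)$. Then $\fg_\gamma\subset\ft$ whenever $\psi(\gamma)>0$. Moreover, if $\beta$ is an imaginary root of $\ft$ with $\psi(\beta)<0$, then $(\beta|\,\cdot\,)$ is nonnegative on $N(\ft)$.
\end{lemma}

\begin{proof}
The first claim holds by definition. If $\gamma\in N(\ft)$ and $(\beta|\gamma)<0$, then $(\beta|\gamma+n\beta)<0$ for all $n\ge0$. Since $\beta\notin N(\ft)$, Lemma~\ref{nonzero} shows by induction that $\gamma+n\beta\in N(\ft)$. But $\psi(\gamma+n\beta)<0$ for large $n$.
\end{proof}

\begin{lemma}\label{spacelike}
If $\varphi$ takes both signs on $\cC$, then $\fp_\varphi$ is maximal.
\end{lemma}

\begin{proof}
If $\varphi(Q)$ is cyclic, apply Theorem~\ref{lattice} to $L=\ker\varphi$ and note that $\ZZ_{\ge0}$ is a maximal submonoid of $\ZZ$. So assume that $\varphi(Q)$ is dense in $\RR$. Suppose that $\ft$ is a proper subalgebra containing $\fp_\varphi$ and having a root $\beta$ with $\varphi(\beta)<0$.

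The nonzero rational functional $(\beta|\,\cdot\,)$ is not proportional to $\varphi$. Hence there is $\xi\in\pm\cC$ with $\varphi(\xi)=0$ and $(\beta|\xi)<0$; we fix this sign. Choose $\eta_0\in Q$ with $0<\varphi(\eta_0)<-\varphi(\beta)/2$. By Dirichlet's approximation theorem, there are $\eta_1\in Q$ arbitrarily close to arbitrarily large multiples of $\xi$. For a suitable $\eta=\eta_0+\eta_1$ we therefore have
$$
0<\varphi(\eta)<-\varphi(\beta),\qquad(\eta|\beta)<0,\qquad\eta,\ \eta+\beta\in\pm\cC .
$$
By Lemma~\ref{nonzero}, $\eta+\beta$ is a root of $\ft$, and $\varphi$ is negative on it.

Lemmas~\ref{positive} and~\ref{axis} now show that $N(\ft)$ does not meet $\pm\cC$. So $\ft$ contains all root spaces in the opposite cone $\mp\cC$. Since $\varphi$ is negative on one of these roots, the same argument shows that $\ft$ contains all root spaces in $\pm\cC$ too. By Theorem~\ref{lattice}, $\ft=\fg_M$ for a monoid $M$ that contains the lattice points of $\cC$ and of $-\cC$. Then $M=Q$, a contradiction.
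\end{proof}

\begin{lemma}\label{parabolic}
Let $\ft$ be a proper subalgebra containing $\fp_\varphi$. If some nonzero element of $\cX$ is nonnegative on $N(\ft)$, then $\ft\subset\fp_{\psi'}$ for some nonzero $\psi'\in\cX$.
\end{lemma}

\begin{proof}
Let $Y$ be the convex cone of elements of $\cX$ that are nonnegative on $N(\ft)$. Choose $\psi\in Y$ so that every root vanishing at $\psi$ vanishes on $Y$. After conjugation by $W$, we may assume that $\psi$ is dominant, with zero set $J\ne I$. If $J$ is of finite type, we may also assume that $\varphi(\alpha_i)\ge0$ for $i\in J$. Then $\ft\supset\fn^+$ by Lemma~\ref{positive}, so $\ft$ is parabolic.

Otherwise let $J_0$ be a component of $J$ that is not of finite type. Let $J_1$ consist of $J_0$ and all nodes not adjacent to $J_0$, so that $J\subset J_1\ne I$. Choose a positive imaginary root $\theta$ with support $J_0$ such that $(\theta|\alpha_i)\le0$ for all $i$. Then $(\theta|\alpha_i)<0$ for $i\notin J_1$.

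Let $-\eta$ be a root of $\ft$ with $\psi(\eta)>0$. If $\eta$ is imaginary, then $-(\eta|\,\cdot\,)\in Y$ by Lemma~\ref{positive}. If $\eta$ is real, then $\fg_{\pm\eta}\subset\ft$, so the reflection $r_\eta$ preserves $N(\ft)$ and $r_\eta\psi\in Y$. Since the elements of $Y$ vanish on $Q_J$, in both cases $\eta$ is orthogonal to $Q_J$. Hence $(\eta|\theta)=0$, and $\eta$ is supported on $J_1$. Thus $\ft$ lies in the standard parabolic subalgebra of $J_1$.
\end{proof}

By a {\it maximal closed set} we mean a set maximal among the proper closed subsets of $\Delta$.

\begin{theorem}\label{closed}
Let $S\subset\Delta$ be closed. The subalgebra $\fg_S$ is maximal if and only if $S$ is a maximal closed set. Every maximal closed set has one of the forms

(1) $\Delta\cap L$, where $L\subset Q$ is a subgroup of prime index;

(2) $\Delta_\varphi$, where $0\ne\varphi\in\Hom(Q,\RR)$.

\noindent
All sets of type (1) are maximal, and so are all sets of type (2) for which $\varphi$ takes both signs on $\cC$.
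\end{theorem}

\begin{proof}
If $\fg_S$ is maximal, then clearly so is $S$. The subalgebras $\fg_L$ of type (1) are maximal by Theorem~\ref{lattice}. Together with Lemma~\ref{spacelike}, this proves the last assertion.

Now let $S$ be a maximal closed set. By~\cite[Main theorem]{Do}, every root that is a finite sum of elements of a closed set belongs to that set. So $S$ generates a proper submonoid of $Q$. Such a submonoid either lies in a closed half-space or is a subgroup of finite index. By maximality, $S$ is of type (1) or (2).

It remains to show that $\fg_S$ is maximal when $S=\Delta_\varphi$ and $\varphi$ has constant sign on $\cC$. By symmetry we may assume $\varphi\ge0$ on $\cC$. Suppose that $\fp_\varphi\subsetneq\ft\subsetneq\fg$. If $\ft$ has an imaginary root $\beta$ with $\varphi(\beta)<0$, then $\beta$ is negative and $(\beta|\,\cdot\,)\in\cX$. Lemmas~\ref{positive} and~\ref{parabolic} give $\ft\subset\fp_{\psi'}$, contrary to the maximality of $S$. Otherwise $\ft=\fg_{S'}$, where $S'\setminus S$ consists of real roots. If $\beta$ is real and $\gamma$, $\beta+\gamma$ are roots, then $[\fg_\beta,\fg_\gamma]\ne0$ by~\cite[Proposition~3.6]{Kac}. Hence $S'$ is closed, which again contradicts the maximality of $S$.
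\end{proof}

When $\fg$ is hyperbolic, the form on $Q$ is Lorentzian, and we use it to define the norm of a functional. In this case $\cC$ and the interior of $\cX$ are components of the respective sets of vectors of negative norm~\cite[\S5.10]{Kac}.

\begin{theorem}\label{hyperbolic}
Let $\fg$ be hyperbolic. The maximal subalgebras of the form $\fg_S$, with $S$ closed, are exactly the following:

(1) $\fg_L$, where $L\subset Q$ is a subgroup of prime index;

(2) $\fp_\varphi$, where $\varphi\ne0$ and $(\varphi|\varphi)\ge0$;

(3) $\fp_{\pm\varphi}$, where $\varphi$ is $W$-conjugate to a fundamental coweight of negative norm.
\end{theorem}

\begin{proof}
Theorem~\ref{closed} covers (1) and the functionals of positive norm. For the others, we may assume by symmetry that $\varphi$ lies in the closure of $\cX$. If $\varphi\in\cX$, then $\fp_\varphi$ is parabolic, and it is maximal exactly when $\varphi$ is conjugate to a multiple of a fundamental coweight. This condition always holds for isotropic $\varphi\in\cX$, because a proper subdiagram that is not of finite type is affine and has $|I|-1$ nodes.

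Let $\varphi\notin\cX$ be isotropic, and suppose that a proper subalgebra $\ft\supset\fp_\varphi$ has a root $\beta$ with $\varphi(\beta)<0$. Take $(\beta|\,\cdot\,)$ if $\beta$ is imaginary, and the functional $\varphi+r_\beta\varphi$ of negative norm if $\beta$ is real. In either case we get a nonzero element of $\cX$ that is nonnegative on $N(\ft)$. By Lemma~\ref{parabolic}, we may assume that $\fp_\varphi$ lies in the standard parabolic subalgebra of some $J\ne I$. Then $\varphi$ is positive on all positive roots outside $\Delta_J$. If $J$ is affine with null root $\delta$, then $\varphi(\delta)>0$, since otherwise $\varphi$ would be a positive multiple of $-(\delta|\,\cdot\,)\in\cX$. So whether $J$ is finite or affine, $\varphi$ is negative on only finitely many positive roots. This contradicts $\varphi\notin\cX$.
\end{proof}

\section{Regular subalgebras of finite rank}
\label{s-rank}

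We say that a subalgebra is {\it of finite rank} if it contains $\fh$, is self-adjoint and is finitely generated. For instance, $\fh$ and the spaces $\fg_{\pm\beta}$, with $\beta$ in a finite set of real roots, generate such a subalgebra. We first show that proper subalgebras of finite rank grow more slowly than $\fg$, and then use this to enlarge them.

For a subalgebra $\fs\supset\fh$ put $\fs^+=\fs\cap\fn^+$. If $\fs$ is self-adjoint, choose an orthonormal basis $\{x_p\}$, consisting of root vectors, of the orthogonal complement of $[\fs^+,\fs^+]$ in $\fs^+$. These vectors generate $\fs^+$. For $p\neq q$, the element $[x_p,x_q^*]\in\fs$ has no component in $\fh$ and is orthogonal to $\fs^+$ and $(\fs^+)^*$, so it is zero. Thus Lemma~\ref{borcherds} applies to any finite set of the $x_p$. It follows that $\fs$ is of finite rank exactly when there are finitely many $x_p$. We call them the {\it simple generators} of $\fs$.

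\subsection{Growth of subalgebras}

Let $\mathcal U$ be the set of $x\in\Hom(Q,\RR)$ whose coordinates $x_i=\alpha_i(x)$ are positive, and let $\varrho\in\mathcal U$ be the height functional. A graded subspace $\fa\subset\fn^+$ {\it converges at} $x\in\mathcal U$ if $\sum\dim\fa_\beta\,e^{-\beta(x)}<\infty$. Equivalently, the product
$$
R_\fa(x)=\prod_\beta\bigl(1-e^{-\beta(x)}\bigr)^{\dim\fa_\beta}
$$
is nonzero.

If $\fs$ is of finite rank with $r$ simple generators, then $R_{\fs^+}$ is a specialization of the denominator of a generalized Kac--Moody algebra with $r$ simple roots. By the denominator formula~\cite{Bo}, \cite[\S11.13]{Kac}, this denominator is a power series in $r$ variables with bounded coefficients. Hence $R_{\fs^+}$ extends from the set where $\fs^+$ converges to a real analytic function on $\mathcal U$, which we denote by $\widehat R_\fs$. In particular,
$$
\widehat R=\widehat R_\fg=\sum_{w\in W}\det(w)\,e^{-(\rho-w\rho)(x)} .
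$$

\begin{lemma}\label{simple}
There is $x_0\in\mathcal U$ such that $\fn^+$ converges at $x_0+\tau\varrho$ for all $\tau>0$, and $\widehat R(x_0+\tau\varrho)$ has a simple zero at $\tau=0$.
\end{lemma}

\begin{proof}
Let $D\subset\mathcal U$ be the set where $\fn^+$ converges. It is stable under increasing the coordinates. It is neither empty nor all of $\mathcal U$, because $\fn^+$ has exponential growth. Let $\Gamma$ be its boundary in $\mathcal U$. For $x\in\Gamma$, the function $-\log\widehat R(x+\tau\varrho)$ is given for $\tau>0$ by a power series in $e^{-\tau}$ with nonnegative coefficients and radius of convergence $1$. By Pringsheim's theorem it is singular at $\tau=0$. So $\widehat R(x+\tau\varrho)$ vanishes at $\tau=0$, to some order $N(x)\ge1$. Choose $x_0\in\Gamma$ with $N=N(x_0)$ minimal, and suppose that $N\ge2$.

By semicontinuity, $N(x)=N$ on $\Gamma$ near $x_0$. The function $\ell=\partial_\varrho^{N-1}\widehat R$ vanishes there, and $\partial_\varrho\ell(x_0)>0$. Every line parallel to $\varrho$ that passes close to $x_0$ meets $\Gamma$ close to $x_0$. So near $x_0$ the set $\Gamma$ is the analytic hypersurface $\ell=0$, and $\widehat R$ is the product of $\ell^N$ and a nonvanishing function. On this part of $\Gamma$, put $\xi=\sum(\partial_i\ell)\alpha_i\ne0$.

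Every $\gamma=\rho-w\rho$ satisfies $(\gamma|\gamma)=2(\rho|\gamma)$. Therefore
$$
\sum_{i,j}(\alpha_i|\alpha_j)\,\partial_i\partial_j\widehat R+\sum_i(\alpha_i|\alpha_i)\,\partial_i\widehat R=0 .
$$
The coefficient of $\ell^{N-2}$ in this equation gives $(\xi|\xi)=0$ on $\Gamma$. On the other hand, $N\xi$ is the limit, as $x$ approaches $\Gamma$ from inside $D$, of
$$
\ell(x)\sum_i(\partial_i\log\widehat R)\,\alpha_i=\ell(x)\sum_{\beta>0}\frac{\dim\fg_\beta}{e^{\beta(x)}-1}\,\beta .
$$
So $\xi$ has nonnegative coordinates. Pair the last sum with $\alpha_i$, and group each $\beta\ne\alpha_i$ with $r_i\beta$. Each group contributes a nonpositive number, and the term $\beta=\alpha_i$ is bounded. Hence $(\xi|\alpha_i)\le0$ for all $i$. Together with $(\xi|\xi)=0$, this shows that all components of the support of $\xi$ are affine.

Choose a point $x_1$ of this part of $\Gamma$ at which the support $I_0$ of $\xi$ is maximal. Then the support equals $I_0$ near $x_1$, so $\partial_i$ is tangent to $\Gamma$ there for $i\notin I_0$. By analyticity, $\widehat R$ remains zero when we arbitrarily increase the coordinates of $x_1$ outside $I_0$. Letting them tend to infinity, we find that the denominator of the subdiagram $I_0$ vanishes at $x_1$. This is impossible, since an affine denominator is a convergent nonzero product when all coordinates are positive.
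\end{proof}

\begin{lemma}\label{complement}
Let $\ft\supset\fh$ be a proper self-adjoint subalgebra, and let $\fa$ be the orthogonal complement of $\ft^+$ in $\fn^+$. If $\fa$ converges at $x$, then so does $\fn^+$.
\end{lemma}

\begin{proof}
Some $e_i$ is not in $\ft$. Then $e_i$ and $f_i$ lie in the $\ft$-module $\ft^\perp$. Let $\beta>0$. By Lemma~\ref{nonzero}, $\ad e_i$ embeds $\ft_\beta$ in $\fa_{\beta+\alpha_i}$ if $(\beta|\alpha_i)<0$, and $\ad f_i$ embeds $\ft_\beta$ in $\fa_{\beta-\alpha_i}$ if $(\beta|\alpha_i)>0$. So the sum of the positive root spaces with $(\beta|\alpha_i)\ne0$ converges at $x$. For the remaining $\beta>0$, use the root $\zeta$ of Section~\ref{s-prelim}. We have $\dim\fg_\beta\le\dim\fg_{\beta+\zeta}$ by Lemma~\ref{nonzero}, and $(\beta+\zeta|\alpha_i)\ne0$.
\end{proof}

\begin{prop}\label{gap}
Let $x_0$ be as in Lemma~\ref{simple}. Then $\fn^+$ does not converge at $x_0$, but $\fs^+$ converges at $x_0$ for every proper subalgebra $\fs$ of finite rank.
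\end{prop}

\begin{proof}
The first claim holds because $\widehat R(x_0)=0$. Let $\fa$ be the orthogonal complement of $\fs^+$ in $\fn^+$. For $\tau>0$ we have $\widehat R=\widehat R_\fs R_\fa$ at $x_0+\tau\varrho$, and $0<R_\fa\le1$ there. If $\widehat R_\fs(x_0)=0$, then $R_\fa$ stays bounded away from zero as $\tau\to0$, since the zero of $\widehat R$ is simple. By monotone convergence, $\fa$ converges at $x_0$, which contradicts Lemma~\ref{complement}. So $\widehat R_\fs(x_0)\ne0$, and monotone convergence shows that $\fs^+$ converges at $x_0$.
\end{proof}

\subsection{Enlarging a subalgebra}

\begin{prop}\label{avoid}
Let $\fs$ be a proper subalgebra of finite rank, and let $\ft_1,\ft_2,\dots$ be proper subalgebras of $\fg$. Then there is a proper self-adjoint subalgebra containing $\fs$ that lies in none of the $\ft_k$.
\end{prop}

\begin{proof}
Let $P$ be the orthogonal complement of $\fs^++[\fs^+,\fn^+]$ in $\fn^+$. By induction on height, $\fn^+=\fs^++U(\fs^+)P$. Let $H\ge1$ bound the heights of the simple generators $x_p$ of $\fs$, and split $P=P_{\le H}\oplus P_{>H}$ by height.

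Let $\ft$ be the self-adjoint subalgebra generated by $\fs$, $P_{>H}$ and $P_{>H}^*$. Then $\fn^+=\ft^++U(\fs^+)P_{\le H}$. The space $P_{\le H}$ is finite-dimensional, and the character of $U(\fs^+)$ is $1/R_{\fs^+}$, which is finite at $x_0$ by Proposition~\ref{gap}. So the orthogonal complement of $\ft^+$ in $\fn^+$ converges at $x_0$. By Lemma~\ref{complement}, $\ft=\fg$.

Consequently there is a unit root vector $z\in P_{>H}$ such that the subalgebra $\fs_1$ generated by $\fs$, $z$ and $z^*$ is not contained in $\ft_1$. Each $[z,x_p^*]$ lies in $\fn^+$ and is orthogonal to $\fn^+$, so it is zero. By Lemma~\ref{borcherds}, $\fs_1^+$ is generated by $z$ and the $x_p$. Hence $\fs_1$ is of finite rank and contains the same Chevalley generators $e_i$ as $\fs$; in particular it is proper. Repeating the construction, we get a chain $\fs\subset\fs_1\subset\fs_2\subset\cdots$ with $\fs_k\not\subset\ft_k$. Its union still misses some $e_i$.
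\end{proof}

\begin{lemma}\label{countable}
An $\Aut(\fg)$-orbit of subalgebras has at most countably many members containing $\fh$.
\end{lemma}

\begin{proof}
Let $\ft\supset\fh$ be a subalgebra. Using the standard rational form of $\fg$, choose a countable algebraically closed field $\Bbbk\subset\CC$ over which $\ft$ is defined. Suppose that $\ft'=\sigma(\ft)$ contains $\fh$, where $\sigma\in\Aut(\fg)$.

A $\Bbbk$-derivation $\partial$ of $\CC$ acts on $\fg=\fg_\Bbbk\otimes_\Bbbk\CC$ and preserves $\fh$ and $\ft$. Then $\sigma\partial\sigma^{-1}$ preserves $\ft'$, and $\delta=\sigma\partial\sigma^{-1}-\partial$ is a $\CC$-linear derivation of $\fg$ with $\delta(\fh)\subset\ft'$. Since $H^1(\fh,\fg_\beta)=0$ for $\beta\ne0$, we can write $\delta=\ad y+\delta_0$, where $y\in\fn^-\oplus\fn^+$ and $\delta_0(\fh)\subset\fh$. From $[y,\fh]\subset\ft'$ we get $y\in\ft'$. The derivation $\delta_0$ preserves the root spaces. It multiplies each $e_i$ and $f_i$ by a scalar, so it is a scalar on each root space. Thus $\delta$ preserves $\ft'$, and so does $\partial$.

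The common kernel of all $\Bbbk$-derivations of $\CC$ is $\Bbbk$, so $\ft'$ is defined over $\Bbbk$. Since $\fg$ is finitely generated, $\sigma^{\pm1}$ are defined over a finitely generated $\Bbbk$-algebra $B\subset\CC$. Specializing along a homomorphism $B\to\Bbbk$, we obtain an element of $\Aut(\fg_\Bbbk)$ that takes $\ft$ to $\ft'$. The group $\Aut(\fg_\Bbbk)$ is countable.
\end{proof}

\begin{theorem}\label{wild}
A proper subalgebra $\fs\subset\fg$ of finite rank is not maximal. Moreover, $\fs$ is contained in continuum many maximal subalgebras that are pairwise non-conjugate under $\Aut(\fg)$ and are not of the form $\fg_S$ with $S$ closed.
\end{theorem}

\begin{proof}
Let $\mathcal M$ be the set of maximal subalgebras containing $\fs$ whose roots generate $Q$ as a monoid. By Theorem~\ref{closed}, none of them is of the form $\fg_S$ with $S$ closed.

Suppose that $\mathcal M$ is countable, possibly empty. Apply Proposition~\ref{avoid} to the members of $\mathcal M$ together with the subalgebras $\fg_L$ for all proper subgroups $L\subset Q$. We get a proper self-adjoint subalgebra whose roots generate $Q$ as a group, hence as a monoid. Since $\fg$ is finitely generated, this subalgebra lies in a maximal one. The latter belongs to $\mathcal M$, which contradicts the construction. So $\mathcal M$ is uncountable, and in particular $\fs$ is not maximal.

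The proper subalgebras containing $\fs$ form a compact metrizable subspace $\mathcal S$ of the product of the Grassmannians of all root spaces. Consider pairs $(\ft,v)$, where $\ft\in\mathcal S$ and $v$ is a unit vector in a given root space. The condition that $\ft$ and $v$ generate $\fg$ is open, as it says that finitely many iterated brackets, of weights $\pm\alpha_i$, are nonzero. The condition $v\notin\ft$ is also open. So the pairs with $v\notin\ft$ that do not generate $\fg$ form a $\sigma$-compact set. Projecting these sets to $\mathcal S$, we see that the non-maximal subalgebras form an $F_\sigma$ set. The condition on the roots in the definition of $\mathcal M$ is open. Hence $\mathcal M$ is an uncountable $G_\delta$ subset of $\mathcal S$, and it has the cardinality of the continuum. Lemma~\ref{countable} completes the proof.
\end{proof}

\begin{example}
A regular subalgebra is called {\it symmetric} in~\cite{HKV} if its set of roots is symmetric. It is shown there that, in untwisted affine type, the subalgebra $\fg(\Psi)$ generated by a maximal real closed subroot system $\Psi$ lies in a unique maximal symmetric regular subalgebra.

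Let $\fg$ be of type $E_{10}$. It has a root subsystem of type $DE_{10}$, whose Weyl group has finite index in $W$ \cite{Tu}. Let $\Psi$ be a maximal real closed subroot system containing its real roots. The Weyl group of $\Psi$ also has finite index, so $\Psi$ has a finite simple system, and $\fg(\Psi)$ is a proper subalgebra of finite rank. By Zorn's lemma, every proper self-adjoint subalgebra containing $\fh$ lies in a maximal symmetric regular subalgebra. Proposition~\ref{avoid} therefore shows that $\fg(\Psi)$ lies in uncountably many of them.
\end{example}

\begin{remark}
Theorems~\ref{finite} and~\ref{wild} together imply that the centralizer of an element of prime order in $T$ is never finitely generated, since it is self-adjoint and maximal.
\end{remark}

\end{document}
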